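\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\nalg}{\nu_{\mathrm{alg}}}
\newcommand{\nvol}{\nu_{\mathrm{Vol}}}
\newcommand{\knum}{\kappa_{\mathrm{num}}}
\newcommand{\kleh}{\kappa_{\nu,\mathrm{Leh}}}
\newcommand{\keff}{\kappa_{\mathrm{eff}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\begin{document}

\title[Relations between numerical analogues of the Kodaira dimension]{The Relations between the Numerical Analogues of the Kodaira Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

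\begin{abstract}
Lehmann and Eckl compared ten numerical analogues of the Kodaira dimension of a pseudoeffective $\R$-divisor $D$, and Lesieutre showed that the equalities asserted between them can fail. We determine what holds in their place. Lehmann's Seshadri-type dimension is the largest Iitaka dimension of an effective $\Q$-divisor $E$ with $D-E$ pseudoeffective, and Nakayama's Seshadri-type dimension is computed by positive intersection products. For the eight integer-valued notions that were asserted to be equal, we find all their simultaneous values in every dimension. Finally, we relate the remaining possible equality to abundance.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The Iitaka dimension of a divisor is not a numerical invariant. Numerical substitutes for it were proposed by Nakayama \cite{Nak04}, by Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP13}, by Siu, and by Lehmann \cite{Leh13}. Eckl collected ten of them in \cite[Def.0.1]{Eck16}. Five of these are known to agree:
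\[ \nalg=\nu_{\mathrm{K\ddot{a}h}}=\nu_{\mathrm{res}}=\nu_{\mathrm{Vol,res}}=\nu_{\mathrm{Vol,Zar}}, \]
see \cite[Thm.6.2]{Leh13}, \cite[\S 2.1]{Eck16} and \cite[Thm.1.1]{ChP21}. So six notions remain to be compared. The terms used in their definitions are explained in section~\ref{defs-sec}.

\begin{Def}
Let $D$ be a pseudoeffective $\R$-divisor on a smooth complex projective variety $X$ of dimension $n\geq 1$, and let $A$ be sufficiently ample. We consider
\begin{itemize}
\item a positive product condition:
\[ \nalg(D):=\max\{k \mid \langle D^k\rangle\neq 0\}; \]
\item a volume condition:
\[ \nvol(D):=\max\{k \mid \exists C>0:\ \vol(D+tA)>Ct^{n-k}\ \text{for all } t>0\}; \]
\item two perturbed growth conditions:
\begin{align*}
\kappa_\sigma(D)&:=\max\{k \mid \limsup_{m\to\infty} m^{-k}h^0(X,\lfloor mD\rfloor+A)>0\},\\
\knum(D)&:=\sup_{j\geq 1}\ \limsup_{m\to\infty}\frac{\log h^0(X,\lfloor mD\rfloor+jA)}{\log m};
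\end{align*}
\item two Seshadri-type conditions:
\begin{align*}
\kappa_\nu(D)&:=\min\{\dim W \mid D\not\succeq W\},\\
\kleh(D)&:=\min\{\dim W \mid \phi_W^\ast D-\epsilon E_W\ \text{is pseudoeffective for no }\epsilon>0\}.
\end{align*}
\end{itemize}
Here $k$ runs through the non-negative integers and $W$ through the subvarieties of $X$.
\end{Def}

The main theorem of \cite{Eck16} asserts that all these numbers coincide, with the possible exception of $\kleh(D)$, which is at most the others. Lesieutre \cite{Les22} disproved this by an example on a threefold with $\nalg=\kappa_\sigma=1$, $\knum=3/2$ and $\kappa_\nu=2$. Choi and Park \cite{ChP21} checked that $\nvol$ and $\kappa_\sigma$ still lie between $\nalg$ and $\kappa_\nu$, and showed that they can exceed $\nalg$ by any amount. Filip, Lesieutre and Tosatti \cite{FLT23} found $n$-folds with $\nvol=\lfloor n/2\rfloor$ and $\kappa_\sigma\geq n-2$.

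These works leave open what the two Seshadri-type invariants measure, and which relations between the notions survive. Our main result replaces \cite[Thm.0.2]{Eck16}. To state it, set
\[ \keff(D):=\max\{\kappa(E) \mid E \text{ an effective $\Q$-divisor},\ D-E \text{ pseudoeffective}\}. \]

\begin{thm}\label{main-thm}
Let $D$ be a pseudoeffective $\R$-divisor on a smooth complex projective variety of dimension $n$, and let $A$ be ample.
\begin{enumerate}
\item $\kleh(D)=\keff(D)\leq\nalg(D)$. Equality holds if and only if $D$ is numerically equivalent to an effective $\R$-divisor of Iitaka dimension $\nalg(D)$.
\item $\kappa_\nu(D)$ is the least $k$ for which
\[ \frac{\vol(mD+A)}{\langle (mD+A)^k\rangle\cdot A^{n-k}} \]
stays bounded as $m\to\infty$.
\item Either $\nalg(D)=\nvol(D)=\kappa_\sigma(D)=\knum(D)=\kappa_\nu(D)$, or
\[ 1\leq\nalg(D)\leq\nvol(D)\leq\kappa_\sigma(D)<\kappa_\nu(D)\leq n-1 \]
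and $\kappa_\sigma(D)\leq\knum(D)\leq\kappa_\sigma(D)+1$.
\end{enumerate}
Conversely:
\begin{enumerate}
\setcounter{enumi}{3}
\item Let $0\leq l<\nu\leq v\leq s<k\leq n-1$ be integers, and let $\beta\in[s,s+1]$ be a real number different from $\nu$ and $k$. Then some pseudoeffective $\R$-divisor on a smooth projective $n$-fold has
\[ (\kleh,\nalg,\nvol,\kappa_\sigma,\knum,\kappa_\nu)=(l,\nu,v,s,\beta,k). \]
In the first alternative of (3), the values of $(\kleh,\nalg)$ are exactly $(n,n)$ and the pairs $(l,\nu)$ with $0\leq l\leq\nu\leq n-1$.
\end{enumerate}
\end{thm}

In particular the notions form a single chain
\[ \keff=\kleh\leq\nalg\leq\nvol\leq\kappa_\sigma\leq\knum\leq\kappa_\nu , \]
and in every dimension (3) is the complete list of relations between $\nalg$, $\nvol$, $\kappa_\sigma$ and $\kappa_\nu$. For example, the single equality $\kappa_\sigma=\kappa_\nu$ forces all the equalities asserted in \cite{Eck16}, whereas $\nalg=\kappa_\sigma=1$ is compatible with $\kappa_\nu=n-1$.

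Parts (2) and (3) are proven in section~\ref{ineq-sec}, and the equality $\kleh=\keff$ in section~\ref{leh-sec}. Part (4) comes from a more precise statement in section~\ref{opt-sec}, in which the whole growth function is prescribed along with the invariants. We write $\asymp$ for equality up to bounded factors.

\begin{thm}[\textbf{$=$ Theorem~\ref{growth-thm}}]
Let $0\leq l<\nu<k<n$ be integers. Let $\psi:[1,\infty)\to(0,\infty)$ be a function such that $\psi(m)/m^{\nu+\epsilon}$ is non-decreasing and $\psi(m)/m^{k-\epsilon}$ is non-increasing, for some $\epsilon>0$. Then there is a pseudoeffective $\R$-divisor $D$ on a smooth projective $n$-fold with
\[ \kleh(D)=l,\quad\nalg(D)=\nu,\quad\kappa_\nu(D)=k,\quad\vol(mD+A)\asymp\psi(m). \]
\end{thm}

Section~\ref{abund-sec} treats the case $\kleh=\nalg$. There we prove the criterion in part (1) and deduce:

\begin{cor}[\textbf{$=$ Corollary~\ref{abund-cor}}]
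If $K_X$ is pseudoeffective, then
\[ \kleh(K_X)=\nalg(K_X)\Longleftrightarrow\kappa(X)=\nalg(K_X). \]
\end{cor}

We also show that the condition $l<\nu$ cannot be dropped from the existence statements above:

\begin{prop}[\textbf{$=$ Proposition~\ref{gap-prop}}]
If $l=\kleh(D)=\nalg(D)<\kappa_\nu(D)$, then $\vol(mD+A)\geq c\,m^{l+1/(n-l)}$ for some $c>0$ and all $m\geq 1$.
\end{prop}

Two boundary questions in the second alternative of (3) are not decided here: when the real number $\knum$ can equal $\nalg$ or $\kappa_\nu$, and exactly which values occur under the additional condition $\kleh=\nalg$.

\section{The numerical dimensions and intermediate degrees}\label{defs-sec}

Unless stated otherwise, $X$ is a smooth complex projective variety of dimension $n$, the divisor $A$ is very ample and $D$ is a pseudoeffective $\R$-divisor. For real $m\geq 1$ we put
\[ D_m:=mD+A,\qquad V(m):=\vol(D_m). \]
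For divisor classes, $L\leq M$ means that $M-L$ is pseudoeffective. For classes as well as for functions, $L\lesssim M$ means $L\leq CM$ with a constant $C>0$, and $L\asymp M$ means $L\lesssim M\lesssim L$. We often omit pullbacks from the notation. The Iitaka dimension of an effective $\R$-divisor is that of its support.

\subsection{$\nalg(D)$}\label{nalg-ssec}
We use the following facts from \cite[\S 2, Thm.3.1]{BFJ09}. For big classes $L_1,\ldots,L_n$, the positive product $\langle L_1\cdots L_n\rangle$ is the supremum of the numbers $M_1\cdots M_n$, where the $M_i\leq L_i$ are nef classes on smooth birational models of $X$. It is continuous, and homogeneous and non-decreasing in each variable. Nef factors can be taken out of the bracket, and $\langle L^n\rangle=\vol(L)$.

For a big $\Q$-divisor $L$, all products involving $L$ are computed in the limit by the moving parts of $|pL|$ divided by $p$, as $p$ becomes more and more divisible. Therefore inequalities between intersection numbers of nef classes pass to positive products. Besides the Khovanskii--Teissier inequalities we need two such inequalities, for nef $\Q$-divisors $M,N,H$. The first is Siu's inequality \cite[Thm.2.2.15]{Laz04}:
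\begin{equation}\label{siu}
M\geq\frac{M^n}{n\,M^{n-1}\cdot H}\,H\qquad\text{if } M^{n-1}\cdot H>0.
\end{equation}
The second is the reverse Khovanskii--Teissier inequality (\cite{LX17}, \cite[Thm.1.1]{JL23}):
\begin{equation}\label{rkt}
\binom nk (N^k\cdot M^{n-k})(M^k\cdot H^{n-k})\geq(M^n)(N^k\cdot H^{n-k}).
\end{equation}

For a big class $L$ define
\[ d_k(L):=\langle L^k\rangle\cdot A^{n-k},\qquad\lambda_k(L):=d_k(L)/d_{k-1}(L). \]
The Khovanskii--Teissier inequalities and $D_m\geq A$ give
\begin{equation}\label{lambda}
m\gtrsim\lambda_1(D_m)\geq\cdots\geq\lambda_n(D_m)\geq 1,\qquad V(m)=A^n\cdot\prod_{k=1}^n\lambda_k(D_m).
\end{equation}
By monotonicity, the functions $d_k(D_m)$ change only by bounded factors if we change $A$ or pull $D$ back to a smooth birational model.

The class $\langle D^k\rangle=\lim_{t\downarrow 0}\langle(D+tA)^k\rangle$ is pseudoeffective, so it vanishes exactly when its degree $\lim m^{-k}d_k(D_m)$ does. With \eqref{lambda} this yields
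\begin{equation}\label{nu-lambda}
\lambda_k(D_m)\asymp m\ \text{ for } k\leq\nalg(D),\qquad\lambda_k(D_m)=o(m)\ \text{ for } k>\nalg(D).
\end{equation}
Finally, $\langle D\rangle$ is the class of the positive part in the divisorial Zariski decomposition $D=P_\sigma(D)+N_\sigma(D)$, see \cite[Ex.4.10]{Leh13}.

\subsection{$\nvol(D)$}
By homogeneity of the volume, $\nvol(D)$ is the largest integer $k$ with $V(m)\gtrsim m^k$.

\subsection{$\kappa_\nu(D)$ and $\kleh(D)$}
For an irreducible subvariety $W\neq X$, choose a smooth birational model $\phi_W:\widetilde X\to X$ with $\mathcal I_W\cdot\OO_{\widetilde X}=\OO_{\widetilde X}(-E_W)$. For pseudoeffective $L$ set
\[ \tau(L;W):=\max\{s\geq 0 \mid \phi_W^\ast L\geq sE_W\}. \]
This function of $L$ is homogeneous, non-decreasing and concave. In particular it is continuous on the big cone.

Following \cite[\S V.2]{Nak04}, one writes $D\succeq W$ if $x\phi_W^\ast D-yE_W+\widetilde A$ is pseudoeffective for pairs $(x,y)$ with both entries arbitrarily large, where $\widetilde A$ is ample on $\widetilde X$. We have $\widetilde A\asymp\phi_W^\ast A$. Hence $\kappa_\nu(D)$ is the least dimension of a $W$ for which $\tau(D_m;W)$ is bounded, while $\kleh(D)$ is the least dimension of a $W$ with $\tau(D;W)=0$. As usual, the value is $n$ if there is no such $W\neq X$.

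\section{Inequalities between the numerical dimensions}\label{ineq-sec}

\subsection{$\keff(D)\leq\kleh(D)$ and $\keff(D)\leq\nalg(D)$}\label{easy-ssec}
Let $E\leq D$ be an effective $\Q$-divisor with $\kappa(E)=j$. If $\dim W<j$, then $h^0(X,pE)>h^0(W,pE|_W)$ for large and divisible $p$. So some member of $|pE|$ contains $W$, and $\tau(D;W)\geq 1/p$. This is the first inequality.

The moving part $M$ of $|pE|$, on a resolution, satisfies $M^j\cdot A^{n-j}>0$ and $\frac mpM\leq D_m$. Hence $d_j(D_m)\gtrsim m^j$, which is the second inequality.

\subsection{$\kappa_\nu(D)=\#\{k \mid \lambda_k(D_m)\text{ is unbounded}\}$}\label{knu-ssec}
We estimate $\tau(L;W)$ from both sides, uniformly in $L$. The lower bound refines the jet count in \cite[Prop.V.2.22]{Nak04} and \cite[Prop.3.1]{ChP21}. The upper bound is a variant of the intersection argument in \cite[Thm.6.2]{Leh13} and \cite[\S 3]{Eck16}.

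\begin{prop}\label{tau-prop}
Let $0\leq k<n$.
\begin{enumerate}
\item For every $k$-dimensional subvariety $W$ there is a $\gamma>0$ such that all big classes $L$ satisfy $\tau(L;W)^{n-k}\geq\gamma\,\lambda_{k+1}(L)\cdots\lambda_n(L)$.
\item There is a $k$-dimensional subvariety $W$ such that all big classes $L$ satisfy $\tau(L;W)\leq A^n\cdot\lambda_{k+1}(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=n-k$. By continuity it suffices to treat one $\Q$-divisor $L$ in each rational big class.

(1) Choose $e\geq 1$ such that $W$ lies in a complete intersection $W_0$ of $r$ members of $|eA|$. Let $\mu:X'\to X$ be a smooth birational model. Let $M$ be a nef and big $\Q$-divisor on $X'$ such that $\mu^\ast L-M$ is $\Q$-linearly equivalent to an effective divisor. Let $s>0$ be rational with
\begin{equation}\label{jets}
\binom nk(es)^r\,M^k\cdot A^r<M^n.
\end{equation}
For a general complete intersection $W_1$ of $r$ members of $|eA|$, the preimage $W'=\mu^{-1}(W_1)$ is smooth with conormal bundle $\OO_{W'}(-eA)^{\oplus r}$, and no component of $W'$ lies in the exceptional locus. Vanishing to order $ps$ along $W'$ therefore imposes at most
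\[ \binom{ps+r-1}{r}h^0(W',pM)=\frac{p^n}{r!\,k!}(es)^r\,M^k\cdot A^r+o(p^n) \]
conditions on the sections of $pM$. By \eqref{jets} we get $H^0(X,\mathcal I_{W_1}^{ps}(pL))\neq 0$ for some $p$.

The schemes defined by $\mathcal I_{W_1}^{ps}$ form a flat family over the irreducible parameter space of all complete intersections of this type. So for each $p$ the non-vanishing is a closed condition. These countably many closed sets cover a dense open set, hence one of them is the whole space and contains $W_0$. Thus $\tau(L;W)\geq s$. Letting $M$ approximate $L$ we obtain
\[ \binom nk e^r\,\tau(L;W)^r\geq d_n(L)/d_k(L). \]

(2) For each $L$ and each sufficiently divisible $p$ fix a resolution of the base ideal of $|pL|$, with moving part $pM_p$. Let $W$ be a component of the intersection of $r$ members of $|A|$ which are general with respect to these countably many data. The intersection is irreducible unless $k=0$.

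If $0<s<\tau(L;W)$ is rational, then $\phi_W^\ast L-sE_W$ is big. So for all sufficiently divisible $p$ some $G\in|pM_p|$ has multiplicity at least $ps$ along the preimage $W'$ of $W$. Let $S\supset W'$ be cut out by $r-1$ general linear combinations of the $r$ chosen equations. No component of $S$ lies in $G$, so the cycle $G\cdot S-psW'$ is effective. Intersecting with $M_p^k$ gives
\[ M_p^{k+1}\cdot A^{r-1}\geq s\,M_p^k\cdot W'\geq s\,\frac{M_p^k\cdot A^r}{A^n}. \]
The claim follows in the limit.
\end{proof}

By \eqref{lambda} and Prop.~\ref{tau-prop}, there is a $k$-dimensional $W$ with $\tau(D_m;W)$ bounded if and only if $\lambda_{k+1}(D_m)$ is bounded. This in turn holds if and only if
\[ q_k(m):=V(m)/d_k(D_m)=\lambda_{k+1}(D_m)\cdots\lambda_n(D_m) \]
is bounded. We have proven the formula in the heading and Thm.~\ref{main-thm}(2).

\subsection{$\nvol(D)\leq\kappa_\sigma(D)\leq\knum(D)\leq\kappa_\sigma(D)+1$}\label{sections-ssec}
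To express the growth conditions through $V$ we need a rough lower bound for the number of sections. It comes from the usual induction with the Kawamata--Viehweg vanishing theorem.

\begin{lem}\label{sections-lem}
Let $H$ be a free and big divisor on a smooth projective $n$-fold $Z$. Let $M$ be a nef $\Q$-divisor whose fractional part has simple normal crossing support, and assume that $M-2^{n+1}H$ is big. Then $h^0(Z,K_Z+\lceil M\rceil)\geq c_nM^n$, where $c_n>0$ only depends on $n$.
\end{lem}

\begin{proof}
For $n=1$ this follows from Riemann--Roch. Let $n\geq 2$ and let $T>8$ be the largest number with $M\geq TH$. For each integer $1\leq j<T/2$ choose an effective $N_j\sim_{\Q}\frac12M-jH$. Pulling back to a log resolution does not increase $h^0(K_Z+\lceil M\rceil)$, so we may assume that all divisors involved have simple normal crossings.

Let $Y\in|H|$ be general and $P_j:=M-jH-N_j\sim_{\Q}\frac12M$. By vanishing, all sections of $K_Y+\lceil P_j|_Y\rceil$ lift to sections of $K_Z+\lceil M-N_j\rceil-(j-1)Y$. Since $Y$ is not a component of $N_j$, induction gives
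\[ h^0(K_Z+\lceil M\rceil-(j-1)Y)-h^0(K_Z+\lceil M\rceil-jY)\geq c_{n-1}2^{1-n}M^{n-1}\cdot H. \]
There are at least $T/4$ values of $j$, and $T\,M^{n-1}\cdot H\geq M^n/n$ by \eqref{siu}. Summing over $j$ proves the lemma.
\end{proof}

If $A'$ is sufficiently ample, then $L:=\lfloor mD\rfloor+A'-K_X$ satisfies $L-2^{n+1}A\geq D_m$ for all $m$. By Fujita approximation there is an effective $\Q$-divisor $N$ with simple normal crossings on a birational model such that $L-2^{n+1}A-N$ is nef of volume at least $V(m)/2$. Lem.~\ref{sections-lem} for $M=L-N$ gives $h^0(X,K_X+L)\gtrsim V(m)$. On the other hand $h^0(X,\lfloor mD\rfloor+A')\leq\vol(mD+2A')$ by \cite[Lem.3.3]{ChP21}. Hence
\begin{equation}\label{sigma-V}
\kappa_\sigma(D)=\max\Big\{k \Bigm| \limsup_{m\to\infty}\frac{V(m)}{m^k}>0\Big\},\qquad\knum(D)=\limsup_{m\to\infty}\frac{\log V(m)}{\log m},
\end{equation}
and the inequalities in the heading follow.

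\subsection{$\kappa_\sigma(D)<\kappa_\nu(D)$ unless $\nalg(D)=\kappa_\nu(D)$}\label{dich-ssec}
Write $\nu=\nalg(D)$ and $k=\kappa_\nu(D)$. By \eqref{nu-lambda} and \ref{knu-ssec} we have $\nu\leq k$ and
\[ V(m)\asymp m^\nu\,\lambda_{\nu+1}(D_m)\cdots\lambda_k(D_m), \]
where each of the last $k-\nu$ factors is at least $1$, unbounded and $o(m)$. If $\nu=k$, we are in the first alternative of Thm.~\ref{main-thm}(3).

If $\nu<k$, then $V(m)\gtrsim m^\nu$ and $V(m)=o(m^k)$, so $\nu\leq\nvol(D)$ and $\kappa_\sigma(D)<k$. Moreover $\nu\geq 1$, because $P_\sigma(D)\equiv 0$ implies $\kappa_\nu(D)=0$ by \cite[Prop.V.2.22(2)]{Nak04}. Finally $k\leq n-1$. Otherwise $\tau(D_m;W)$ would be unbounded for an ample prime divisor $W$, so $D$ would be big and $\nu=n$. This proves Thm.~\ref{main-thm}(3).

The two numbers $\nu$ and $k$ also bound the growth of $V$ between any two large values of $m$. This is how we will compute them in examples.

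\begin{prop}\label{slope-prop}
For all sufficiently large $m$ and all $m'\geq m$,
\[ 2^{-n}\Big(\frac{m'}m\Big)^{\nalg(D)}\leq\frac{V(m')}{V(m)}\leq 2^n\Big(\frac{m'}m\Big)^{\kappa_\nu(D)}. \]
\end{prop}

\begin{proof}
Apply \eqref{rkt} to the positive products of $N=D_{m'}$, $M=D_m$ and $H=A$. Since $\langle D_{m'}^j\cdot D_m^{n-j}\rangle\leq V(m')$ and $\binom nj\leq 2^{n-1}$, we get
\[ q_j(m')\geq 2^{1-n}q_j(m)\qquad\text{for all $j$ and all } m'\geq m\geq 1. \]
For $j=\nu$ this gives the lower bound, because $m^{-\nu}d_\nu(D_m)$ has a positive limit. For $j=k$ the function $q_k$ is bounded, and the inequality shows $q_k(m)\geq 2^{-n}\sup q_k$ for large $m$. Together with $d_k(D_{m'})\leq(m'/m)^kd_k(D_m)$ this gives the upper bound.
\end{proof}

\section{Proof of $\kleh(D)=\keff(D)$}\label{leh-sec}

The class $D$ need not contain an effective divisor, so we work with big approximations of $D$. We find one covering family of subvarieties in the base loci of all these approximations at once, and then subtract a fixed moving divisor made up of members of this family.

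The base loci in question are those that define the successive minima of Ambro and Ito \cite{AI20}. The technique of differentiating with respect to the marked point is due to Ein, K\"uchle and Lazarsfeld \cite{EKL95} and was developed by Nakamaye \cite{Nkm03}; see \cite[\S 4]{CaoP26} for a recent application. To pass to the boundary of the big cone we need the following estimate, whose constant does not depend on the volume.

\begin{lem}\label{subtract-lem}
Let $g:X'\to T$ be a surjective morphism of smooth projective varieties with $\dim X'=n$ and $\dim T=c\geq 1$. Let $H$ be the pullback of a very ample divisor on $T$, let $L$ be a class on $X'$, and let $\gamma>0$. Then there is a $\delta>0$ such that every nef and big $\Q$-divisor $M\leq L$ on a smooth birational model of $X'$ satisfies
\[ M^n\geq\gamma\,M^{n-c}\cdot H^c\ \Longrightarrow\ M\geq\delta H. \]
\end{lem}

\begin{proof}
Put $d=n-c$ and $e_j=M^{n-j}\cdot H^j$, so that $e_j>0$ for $0\leq j\leq c$. The intersection $S$ of $c-1$ general members of $|H|$ is irreducible of dimension $d+1$. By \eqref{siu} on $S$, the class $(M-tH)|_S$ is pseudoeffective for $t=e_{c-1}/((d+1)e_c)$. For a fixed ample divisor $A'$ on $X'$ it follows that
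\[ t\,H^c\cdot A'^{\,d}\leq M\cdot H^{c-1}\cdot A'^{\,d}\leq L\cdot H^{c-1}\cdot A'^{\,d}. \]
Hence $e_{c-1}/e_c\leq C$ with $C$ independent of $M$. By the Khovanskii--Teissier inequalities $e_{j-1}/e_j\leq C$ for all $j\leq c$. So the assumption gives $e_1\leq C^{c-1}e_c\leq C^{c-1}\gamma^{-1}e_0$, and \eqref{siu} proves the claim with $\delta=\gamma/(nC^{c-1})$.
\end{proof}

We now construct the family. Choose $\Q$-divisors $L_1,L_2,\ldots$ whose classes converge to $D$ and such that all $L_i-L_{i+1}$ are ample. Then $L_i-D$ is ample and $L_i$ is big. Let $\mathbb K=\mathbb C(X)$, and let $\eta$ be the $\mathbb K$-point of $X_{\mathbb K}$ given by the diagonal. For rational $s>0$ and for $p$ such that $pL_i$ and $ps$ are integral, let
\[ U_{i,p}(s)\subset\mathbb K\otimes_{\mathbb C}H^0(X,pL_i) \]
be the space of sections vanishing to order at least $ps$ at $\eta$. Let $B_i(s)\subset X_{\mathbb K}$ be the common zero locus of these spaces for all $p$. It is the zero locus of $U_{i,p}(s)$ for every sufficiently divisible $p$. At a general point $x\in X$, the space $U_{i,p}(s)$ specializes to $H^0(X,\mathfrak m_x^{ps}(pL_i))$, and $B_i(s)$ specializes to the base locus of this linear system.

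The set $B_i(s)$ contains $\eta$ and grows with $s$. It also grows with $i$, because $L_i-L_{i+1}$ is ample. So there is an integer $0\leq c\leq n$ with the following property: for every sufficiently small rational $s>0$ there is an index $i(s)$ such that $B_i(s)$ and $B_i(2s)$ have codimension $c$ at $\eta$ for all $i\geq i(s)$. For each such $s$ choose a component $Z=Z(s)$ of $B_{i(s)}(s)$ of codimension $c$ through $\eta$. By monotonicity,
\begin{equation}\label{component}
Z\text{ is a component of both }B_i(s)\text{ and }B_i(2s)\text{ for all }i\geq i(s).
\end{equation}
Let $\mathcal Z\subset X\times X$ be the closure of $Z$, and let $Z_x\subset X$ be its fibre over a point $x$ of the first factor. Since $\mathcal Z$ contains the diagonal, it surjects onto both factors.

\begin{lem}\label{bezout-lem}
Let $i\geq i(s)$, let $p$ be sufficiently divisible, and let $pM$ be the moving part of $|pL_i|$ on a resolution which is an isomorphism outside the base locus. Then for general $x\in X$ the strict transform $\widetilde Z_x$ of $Z_x$ satisfies
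\[ M^n\geq s^c\,M^{n-c}\cdot\widetilde Z_x. \]
\end{lem}

\begin{proof}
We may assume $c\geq 1$. View $\sigma\in U_{i,p}(2s)$ as a section $\sigma(x,y)$ on $X\times X$ which is rational in $x$. Its derivatives of order at most $ps$ with respect to $x$ lie in $U_{i,p}(s)$, so they vanish on $\mathcal Z$. At a general point, $\mathcal Z$ is smooth over the second factor. Hence the $x$-directions span the normal space of $\mathcal Z$ there, and $\sigma$ vanishes to order at least $ps$ along $\mathcal Z$.

Let $x$ be general. No component of $Z_x$ lies in the base locus of $|pL_i|$, since $\mathcal Z$ dominates the second factor. The sections of $\mathfrak m_x^{2ps}(pL_i)$ define a subsystem of $|pM|$. By what we just showed, its members have multiplicity at least $ps$ along each component of $\widetilde Z_x$. By \eqref{component}, these are components of codimension $c$ of its base locus.

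Choose general members $G_1,\ldots,G_c$ of this subsystem. Let $\Gamma_0$ be the fundamental cycle, and let $\Gamma_j$ be the part of $G_j\cdot\Gamma_{j-1}$ whose components contain a component of $\widetilde Z_x$. For $j\leq c$ no component of $\Gamma_{j-1}$ lies in the base locus, so the intersection is proper. By \cite[\S 12.4]{Ful98}, $\Gamma_j$ has multiplicity at least $(ps)^j$ along each component of $\widetilde Z_x$. As $M$ is nef,
\[ p^cM^n\geq M^{n-c}\cdot\Gamma_c\geq(ps)^c\,M^{n-c}\cdot\widetilde Z_x.\qedhere \]
\end{proof}

\textit{Proof of $\kleh(D)=\keff(D)$.} By \ref{easy-ssec} it suffices to show
\[ \kleh(D)\leq c\leq\keff(D). \]
Let $T$ be the intersection of $n-c$ very general members of $|A|$, or a very general point if $c=0$. Only countably many varieties $\mathcal Z$ and dense open subsets of $X$ have occurred above, so we can take $T$ general with respect to all of them, before choosing $s$. By Bertini's theorem $\mathcal Z_T:=\mathcal Z\cap(T\times X)$ is irreducible of dimension $n$. Every fibre of the second projection $\mathcal Z\to X$ has dimension at least $n-c$, hence meets $T$. So the second projection $\mathcal Z_T\to X$ is surjective and generically finite.

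Suppose that $c<\kleh(D)$. Then $\tau(D;T)>0$, and we choose $s<\tau(D;T)$ small and $i=i(s)$. The divisor $\phi_T^\ast L_i-sE_T$ is big. So for sufficiently divisible $p$ some $G\in|pL_i|$ has multiplicity at least $ps$ at every point of $T$. Then $G$ contains $Z_x$ for general $x\in T$. But these $Z_x$ sweep out a dense subset of $X$, a contradiction.

For the second inequality we may assume $c\geq 1$. Fix one small $s$. Let $X'$ be a resolution of $\mathcal Z_T$, with projections $g:X'\to T$ and $\pi:X'\to X$, and let $H$ be the pullback of a general member of $|A|_T|$. The general fibre of $g$ maps birationally onto $Z_x$. So for $i\geq i(s)$ the divisor $M$ of Lem.~\ref{bezout-lem} pulls back to a nef and big $M'\leq\pi^\ast L_i\leq\pi^\ast L_1$ on a birational model of $X'$, with
\[ M'^{\,n}\geq M^n\geq s^c\,M^{n-c}\cdot\widetilde Z_x=\frac{s^c}{A^n}\,M'^{\,n-c}\cdot H^c. \]
Lem.~\ref{subtract-lem} gives a rational $\delta>0$, independent of $i$, with $\pi^\ast L_i\geq\delta H$. In the limit $\pi^\ast D\geq\delta H$, and pushing forward,
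\[ D\geq E:=\frac{\delta}{\deg\pi}\,\pi_\ast H. \]
No component of $H$ is contracted by $\pi$, so $\pi^\ast\pi_\ast H-H$ is effective. Therefore $\kappa(E)=\kappa(\pi^\ast E)\geq\kappa(H)=c$. \hfill$\Box$

\section{Proof that the inequalities are optimal}\label{opt-sec}

\begin{thm}\label{growth-thm}
Let $0\leq l<\nu<k<n$ be integers. Let $\psi:[1,\infty)\to(0,\infty)$ be a function such that $\psi(m)/m^{\nu+\epsilon}$ is non-decreasing and $\psi(m)/m^{k-\epsilon}$ is non-increasing, for some $\epsilon>0$. Then there is a pseudoeffective $\R$-divisor $D$ on a smooth projective $n$-fold with $\kleh(D)=l$, $\nalg(D)=\nu$, $\kappa_\nu(D)=k$ and $V(m)\asymp\psi(m)$.
\end{thm}

As in \cite{Les22} and \cite{FLT23}, we compute volumes by moving classes into a compact part of the big cone with pseudo-automorphisms. In those examples a map and its inverse have comparable degrees, while we need these degrees to be almost as different as possible. To regularize several suitable involutions on one variety we adapt an idea of Blanc \cite{Bla13}: all centres to be blown up lie in a divisor on which the involutions act in a very simple way.

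Fix $r\geq 3$ and an even integer $a\geq 4$. For $i\neq j$ in $\{1,\ldots,r\}$ put $a_{ij}=a$ if $i\equiv j+1 \pmod r$, and $a_{ij}=4$ otherwise. Let $x_1,\ldots,x_r$ be the coordinates of $(\PP^1)^r$, and let $h_i$ be the class of a fibre of $x_i$. For each $j$ choose a general polynomial $f_j$ in the functions $x_i+x_i^{-1}$, $i\neq j$, of degree $a_{ij}/2$ in the $i$th of them. Let $S_j^\pm$ be the closure of $\{f_j=\pm1\}$, a divisor of class $M_j:=\sum_{i\neq j}a_{ij}h_i$. Put
\[ Z_j^+:=S_j^+\cap\{x_j=0\},\qquad Z_j^-:=S_j^-\cap\{x_j=\infty\}. \]
For every choice of one sign for each $j$, the corresponding divisors $S_j^\pm$ are general members of free linear systems. So together with the divisors $\{x_i=0\}$ and $\{x_i=\infty\}$ they have simple normal crossings. Each $Z_j^\pm$ is a smooth ample divisor in $(\PP^1)^{r-1}$, hence irreducible, and $Z_j^+\cap Z_j^-=\emptyset$. Thus the $2r$ subvarieties $Z_j^\pm$ meet transversally. Blowing up the product of their ideals gives a smooth projective variety $X_0$ with exactly $2r$ exceptional prime divisors $E_j^\pm$. Set
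\[ \alpha_j:=M_j-E_j^+-E_j^-. \]

\begin{lem}\label{psaut-lem}
The birational involution $\sigma_j$ which fixes $x_i$ for $i\neq j$ and sends $x_j$ to $R_j/x_j$, where $R_j=(f_j-1)/(f_j+1)$, is an isomorphism in codimension one on $X_0$. It acts on divisor classes by
\[ \alpha_j\mapsto-\alpha_j,\qquad\alpha_i\mapsto\alpha_i+a_{ji}\alpha_j\quad(i\neq j). \]
\end{lem}

\begin{proof}
The map $\sigma_j$ is an automorphism of the complement of $S_j^+\cup S_j^-$ in $(\PP^1)^r$. For $i\neq j$ the function $f_j$ has poles along $\{x_i=0\}$ and $\{x_i=\infty\}$. So on these divisors $R_j=1$, and $\sigma_j$ acts by $x_j\mapsto 1/x_j$, which preserves $Z_i^\pm$. Hence the automorphism lifts to the preimage of this complement in $X_0$, and it preserves the $E_i^\pm$ for $i\neq j$.

The only remaining prime divisors are $E_j^\pm$ and the strict transforms of $S_j^\pm$. Over the generic points of $\{f_j=\pm1\}\subset(\PP^1)^{r-1}$, the variety $X_0$ is given by $x_jx_j'=R_j$ in $\PP^1\times\PP^1$, and $\sigma_j$ swaps $x_j$ and $x_j'$. So $\sigma_j$ exchanges $E_j^\pm$ with the strict transform of $S_j^\pm$, and it contracts no divisor.

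On classes, $\sigma_j$ fixes $h_i$ and $E_i^\pm$ for $i\neq j$, and $E_j^\pm\mapsto M_j-E_j^\pm$. It exchanges the strict transforms of $\{x_j=0\}$ and $\{x_j=\infty\}$, which have the classes $h_j-E_j^\pm$. Therefore $h_j\mapsto h_j+\alpha_j$, and the formulas follow.
\end{proof}

We also write $\sigma_i$ for the action on classes. It preserves effectivity, the order $\leq$ and the volume. For $u=\sum u_j\alpha_j$ put
\[ |u|:=\max_j|u_j|,\qquad b_i(u):=\sum_{j\neq i}a_{ij}u_j-2u_i. \]
Then $\sigma_iu=u+b_i(u)\alpha_i$, and
\[ u=\sum_ib_i(u)h_i+\sum_iu_i\big((h_i-E_i^+)+(h_i-E_i^-)\big). \]
So $u$ is big if all $u_i\geq 0$ and all $b_i(u)>0$. In particular $o:=\sum\alpha_j$ is big.

A word $G=\sigma_{i_1}\cdots\sigma_{i_t}$ is \emph{reduced} if adjacent indices differ. For such a word put $\|G\|:=|Go|$ and $m(G):=\|G\|\,\|G^{-1}\|$. Fix an ample divisor $A_0$ on $X_0$.

\begin{lem}\label{ray-lem}
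The following holds, with implied constants depending only on $X_0$ and $A_0$.
\begin{enumerate}
\item If the concatenation of two words $G,G'$ is reduced, then $\|GG'\|\asymp\|G\|\,\|G'\|$.
\item For every infinite reduced word there is a pseudoeffective class $D_0$ such that every non-empty initial segment $G$ of the word satisfies
\[ \vol\big(m(G)D_0+A_0\big)\asymp\|G^{-1}\|^r. \]
\end{enumerate}
Moreover, there is no non-zero effective $\Q$-divisor $E$ with $E\leq D_0$.
\end{lem}

\begin{proof}
Among the non-zero $u$ with non-negative coordinates, define
\[ \mathcal U_i:=\{u \mid u_j=|u|\text{ for some }j\neq i\},\qquad\mathcal K_i:=\{u \mid u_i=|u|,\ b_i(u)\geq-|u|\}. \]
Clearly $o\in\mathcal U_i$, and $\mathcal K_j\subset\mathcal U_i$ for $j\neq i$. For $u\in\mathcal U_i$ we have $b_i(u)\geq 2|u|$. As $b_i(\sigma_iu)=-b_i(u)$, it follows that $\sigma_iu\in\mathcal K_i$ and $|\sigma_iu|\geq 2|u|$. Hence a reduced word $G=\sigma_{i_1}\cdots\sigma_{i_t}$ with $t\geq 1$ maps $\mathcal U_{i_t}$ into $\mathcal K_{i_1}$, and there it multiplies norms by at least $2^t$.

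Let $u\in\mathcal K_j$ with $j\neq i_t$ and $|u|=1$. Since $G^{-1}o\in\mathcal K_{i_t}$, the class
\[ z=u+G^{-1}o/\|G^{-1}\| \]
satisfies $0\leq z_i\leq 2$ and $b_i(z)\geq 1$ for all $i$. These conditions define a compact subset of the big cone, so $z\asymp o$. Applying $G$ we get
\begin{equation}\label{renorm}
Gu+o/\|G^{-1}\|\asymp Go.
\end{equation}
On pseudoeffective classes the norm is comparable to the degree with respect to $A_0$. Also $|Gu|\geq 2$, while the second summand in \eqref{renorm} has norm at most $1$. Thus $|Gu|\asymp\|G\|$. The choice $u=G'o/\|G'\|$ proves (1).

For (2) let $G_t$ be the initial segment of length $t$ of the word $\sigma_{i_1}\sigma_{i_2}\cdots$. Let $D_0$ be an accumulation point of the big classes $G_to/\|G_t\|$. Then $|D_0|=1$, and $G_t^{-1}D_0\in\mathcal K_{i_{t+1}}$ because $\mathcal K_{i_{t+1}}\cup\{0\}$ is a closed cone. Take $G=G_t$ and $u=G^{-1}D_0/|G^{-1}D_0|$ above. We find $|G^{-1}D_0|\asymp 1/\|G\|$, and \eqref{renorm} becomes
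\[ m(G)D_0+o\asymp\|G^{-1}\|\,Go. \]
Since $o\asymp A_0$ and $\vol(Go)=\vol(o)$, this proves (2).

Finally, let $E$ be a non-zero effective integral divisor with $E\leq CD_0$. Then the $G_t^{-1}E$ are classes of non-zero effective integral divisors, so they have degree at least $1$. This contradicts $G_t^{-1}D_0\to 0$.
\end{proof}

Let $g:=\sigma_r\cdots\sigma_1$. By Lem.~\ref{ray-lem}(1) the sequences $\log\|g^{\pm N}\|$ are additive in $N\geq 1$ up to a bounded error. So there are $\rho_\pm>1$ with $\|g^{\pm N}\|\asymp\rho_\pm^N$. Put $\rho:=\rho_+\rho_-$ and define $e$ by $\rho_-^r=\rho^e$. Then $\rho_+^r=\rho^{r-e}$.

\begin{lem}\label{asym-lem}
For every $\epsilon>0$ we have $e<1+\epsilon$ if $a$ is large enough.
\end{lem}

\begin{proof}
Apply $\sigma_1,\sigma_2,\ldots$ to $o$ in cyclic order. When $\sigma_i$ is applied, the coordinate with index $i-1$ is maximal, so the norm grows at least by the factor $a-1$. Hence $\rho_+\geq(a-1)^r$.

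Now apply $\sigma_r,\sigma_{r-1},\ldots$ in cyclic order. Put $z_1=\cdots=z_r=1$, and let $z_{t+r}>0$ be the coordinate produced in step $t$. Then
\[ z_{t+r}=-z_t+az_{t+1}+4(z_{t+2}+\cdots+z_{t+r-1}). \]
The number $\theta=9a^{1/(r-1)}$ satisfies $a\theta+4(\theta^2+\cdots+\theta^{r-1})\leq\theta^r$. By induction $z_t\leq\theta^t$, so $\rho_-\leq\theta^r$. Therefore
\[ e\leq\frac{r\log\theta}{\log\theta+\log(a-1)}\longrightarrow 1\qquad(a\to\infty).\qedhere \]
\end{proof}

\textit{Proof of Thm.~\ref{growth-thm}.} We may assume $\epsilon<1$. Take $r=k-\nu+2$, and take $a$ so large that $e<1+\epsilon$.

\emph{The variety.} Let $C\to\PP^1$ be an elliptic double cover with general branch points, and let $X_1\to X_0$ be its pullback under $x_1$. Let $P_1,\ldots,P_{\nu-1-l}$ be $\mathbb Z$-linearly independent line bundles on the smooth variety $X_1$, pulled back from $\mathrm{Pic}^0(C)$. Set
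\[ X_2:=\PP\big(\OO_{X_1}^{\oplus(l+1)}\oplus P_1\oplus\cdots\oplus P_{\nu-1-l}\big),\qquad X:=X_2\times\PP^{n-k-1}. \]
Then $\dim X_2=k+1$ and $\dim X=n$. Let $\xi$ be the tautological class of $X_2$ and $\zeta$ the hyperplane class of the second factor. Both are nef, and $A_0+\xi+\zeta$ is ample.

For a divisor $L$ on $X_1$ and an integer $w\geq 0$,
\begin{equation}\label{monomials}
H^0(X_2,L+w\xi)=\bigoplus H^0\Big(X_1,L+\sum t_iP_i\Big).
\end{equation}
The sum runs over the monomials of degree $w$ in $\nu$ variables, and the $t_i$ are the exponents of the last $\nu-1-l$ variables. Twists by $\mathrm{Pic}^0(C)$ change $h^0(X_1,pL)$ only by $O(p^{r-1})$, uniformly in the twist. So $\vol(L+w\xi)=\binom{k+1}{r}w^{\nu-1}\vol(L)$ for all classes $L$ on $X_1$ and all $w>0$. In particular, $L$ is pseudoeffective whenever some $L+w\xi$ is.

For a class $D_0$ as in Lem.~\ref{ray-lem} we put $D:=D_0+\xi$ on $X$. Then
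\begin{equation}\label{V-product}
V(m)\asymp m^{\nu-1}\vol(mD_0+A_0),
\end{equation}
with constants independent of the infinite word.

\emph{The word.} For a large integer $N$ consider the blocks
\[ B_-:=g^N,\qquad B_+:=\sigma_rg^{-N}\sigma_1. \]
Both are reduced, begin with $\sigma_r$ and end with $\sigma_1$. So every concatenation of blocks is reduced. Put $\widehat V(G):=m(G)^{\nu-1}\|G^{-1}\|^r$. By Lem.~\ref{ray-lem}(1), for a concatenation $G$ of blocks,
\begin{equation}\label{blocks}
\frac{m(GB_\pm)}{m(G)}\asymp\rho^N,\quad
\frac{\widehat V(GB_-)}{\widehat V(G)}\asymp\rho^{(\nu-1+e)N},\quad
\frac{\widehat V(GB_+)}{\widehat V(G)}\asymp\rho^{(k+1-e)N},
\end{equation}
with constants independent of $G$ and $N$. We have $\nu-1+e<\nu+\epsilon$ and $k+1-e>k-\epsilon$. So for large $N$ the quotient
\[ Q(G):=\widehat V(G)/\psi(m(G)) \]
is at least halved by appending $B_-$ and at least doubled by appending $B_+$. In both cases it changes by a factor that is bounded above and below in terms of $N$.

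Start with $G=B_-$. Append $B_-$ whenever $Q(G)\geq 1$, and $B_+$ otherwise. Then $Q$ stays between two positive constants, and both blocks are used infinitely often. Let $D_0$ belong to the resulting infinite word. By Lem.~\ref{ray-lem}(2) and \eqref{V-product},
\begin{equation}\label{markers}
V(m(G))\asymp\widehat V(G)
\end{equation}
along the word, again with constants independent of $N$. Consecutive values $m(G)$ have bounded ratio and $V$ is monotone, so $V\asymp\psi$.

\emph{The invariants $\nalg(D)$ and $\kappa_\nu(D)$.} Since $e<2$, we may take $N$ so large that \eqref{blocks} and \eqref{markers} give, for $m=m(G)$,
\begin{align*}
V(m')/V(m)&<2^{-n}(m'/m)^{\nu+1}&&\text{if the next block is $B_-$ and } m'=m(GB_-),\\
V(m')/V(m)&>2^{n}(m'/m)^{k-1}&&\text{if the next block is $B_+$ and } m'=m(GB_+).
\end{align*}
Prop.~\ref{slope-prop} yields $\nalg(D)\leq\nu$ and $\kappa_\nu(D)\geq k$.

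As $\vol(mD_0+A_0)$ is unbounded, $\nalg(D_0)\geq 1$ by \ref{dich-ssec}. Intersecting nef approximations of $mD_0+A_0$ with $(m\xi)^{\nu-1}A_0^{r-1}\zeta^{n-k-1}$ shows
\[ d_\nu(D_m)\gtrsim m^{\nu-1}\langle mD_0+A_0\rangle\cdot A_0^{r-1}\gtrsim m^\nu. \]
So $\nalg(D)=\nu$.

The class $D_0+\xi$ is not big on the $(k+1)$-fold $X_2$, because $\psi(m)=o(m^{k+1})$. So its $\kappa_\nu$ is at most $k$, that is, $V(m)\lesssim d_k(D_m)$ holds on $X_2$. Passing to $X$ changes $V$ by a bounded factor. It does not decrease $d_k$ by more than a bounded factor, as one sees by intersecting with $\zeta^{n-k-1}$. Hence $\kappa_\nu(D)=k$ by Thm.~\ref{main-thm}(2).

\emph{The invariant $\kleh(D)$.} We have $\xi\leq D$ and $\kappa(\xi)\geq l$, so $\keff(D)\geq l$. Conversely, let $E$ be an effective integral divisor with $E\lesssim D$. It has degree $0$ on lines in the second factor of $X$. So $E\sim L+w\xi$, where $L$ is a divisor on $X_1$ with $L\lesssim D_0$.

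Consider a non-zero summand in the decomposition \eqref{monomials} of $H^0(X,pE)$. It gives an effective divisor in $|pL+\sum t_iP_i|$ whose push-forward to $X_0$ is bounded by a multiple of $D_0$. By Lem.~\ref{ray-lem}, and because $X_1\to X_0$ is finite, this divisor is zero. So $pL+\sum t_iP_i$ is trivial, which determines the $t_i$. Thus $h^0(X,pE)\leq\binom{pw+l}{l}$ and $\kappa(E)\leq l$. By section~\ref{leh-sec}, $\kleh(D)=l$. \hfill$\Box$

\textit{Proof of Thm.~\ref{main-thm}(4).} Put $\beta_0:=\min(v+\frac12,\beta)$, and choose $\epsilon>0$ with
\[ \nu+\epsilon<\beta_0\leq\beta<k-\epsilon. \]
If $\beta_0=\beta$, then $v=s$ and we take $\psi(m)=m^\beta$. Otherwise put $\psi_+(m)=m^\beta$ if $\beta<s+1$, and $\psi_+(m)=m^\beta/\log m$ if $\beta=s+1$. Let $\log\psi$ be a continuous piecewise linear function of $\log m$ which, for large $m$, alternately has slope $k-\epsilon$ until $\psi(m)=\psi_+(m)$ and slope $\nu+\epsilon$ until $\psi(m)=m^{\beta_0}$. In both cases the divisor from Thm.~\ref{growth-thm} has $\nvol=v$, and \eqref{sigma-V} gives $\kappa_\sigma=s$ and $\knum=\beta$.

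It remains to treat the first alternative of (3). If $\nalg(D)=n$, then $D$ is big and $\keff(D)=n$. The pairs $(\nu,\nu)$ are realized by the hyperplane class of the first factor of $\PP^\nu\times\PP^{n-\nu}$.

For $l<\nu<n$ let $X_1=C\times C$, and let $D_0$ span an irrational boundary ray of its circular pseudoeffective cone. This ray is nef and extremal, so no non-zero effective $\Q$-divisor is $\leq D_0$. Construct $X$ and $D$ from $X_1$ as above, with $r=2$ and $k=\nu$. The same argument gives $\kleh(D)=l$. The class $D$ is nef with $V(m)=(mD+A)^n\asymp m^\nu$. So $\nalg(D)=\nu$, and $\kappa_\nu(D)=\nu$ by \ref{dich-ssec}. \hfill$\Box$

\section{Abundant divisors and the Abundance Conjecture}\label{abund-sec}

To decide when $\kleh(D)=\nalg(D)$ we combine section~\ref{leh-sec} with the following result.

\begin{thm}[Lehmann {\cite[Thm.1.3]{Leh15}}]\label{lehmann-thm}
Let $f:X\to Y$ be a surjective morphism of normal complex projective varieties with connected fibres. Let $L$ be a pseudoeffective $\R$-Cartier divisor which is numerically trivial on a general fibre. Then there are a smooth birational model $\phi:X'\to X$, a morphism $f':X'\to Y'$ birationally equivalent to $f$, and an $\R$-Cartier divisor $B$ on $Y'$ with $P_\sigma(\phi^\ast L)\equiv P_\sigma(f'^\ast B)$.
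\end{thm}

\textit{Proof of Thm.~\ref{main-thm}(1).} Only the criterion for equality is left. Write $\nu=\nalg(D)$. If $D\equiv D'$ with $D'$ effective of Iitaka dimension $\nu$, then a small multiple of the support of $D'$ shows $\keff(D)=\nu$.

Conversely, let $E\leq D$ be an effective $\Q$-divisor with $\kappa(E)=\nu$. We first show that the class of $D$ contains an effective $\R$-divisor. This is clear if $\nu=n$, and $D\equiv N_\sigma(D)$ if $\nu=0$. Otherwise, after blowing up $X$, the Iitaka fibration of $E$ is a morphism $f:X\to Y$ onto a smooth $\nu$-fold, and $f^\ast H\leq D$ for an ample $\Q$-divisor $H$. Put $L=P_\sigma(D)$. Monotonicity of positive products gives $f^\ast H\leq L$ and
\[ 0=\langle D^{\nu+1}\rangle\cdot A^{n-\nu-1}\geq L\cdot(f^\ast H)^\nu\cdot A^{n-\nu-1}. \]
So the restriction of $L$ to a very general fibre is pseudoeffective of degree $0$, hence numerically trivial. The same then holds on all smooth fibres, and Thm.~\ref{lehmann-thm} applies.

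We have $f'^\ast B\geq P_\sigma(\phi^\ast L)\geq\phi^\ast f^\ast H$. So $B$ is big, and we may take it effective. Then $P_\sigma(f'^\ast B)$ is effective, and so is
\[ N_\sigma(D)+\phi_\ast\big(N_\sigma(\phi^\ast L)+P_\sigma(f'^\ast B)\big)\equiv D. \]

Since $\frac12E\leq D-\frac12E\leq D$, the same argument applies to $D-\frac12E$. So $D\equiv\frac12E+E'$ with $E'$ effective. This divisor has Iitaka dimension at least $\kappa(E)=\nu$ and at most $\keff(D)=\nu$. \hfill$\Box$

\begin{cor}\label{abund-cor}
If $K_X$ is pseudoeffective, then $\kleh(K_X)=\nalg(K_X)$ if and only if $\kappa(X)=\nalg(K_X)$.
\end{cor}

\begin{proof}
If an effective $\R$-divisor is numerically equivalent to $K_X$, then so is an effective $\Q$-divisor with the same support. By a theorem of Campana and Peternell \cite[Thm.3.1]{CaPe11}, a $\Q$-divisor numerically equivalent to $K_X$ has Iitaka dimension at most $\kappa(X)$. Now apply Thm.~\ref{main-thm}(1).
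\end{proof}

For arbitrary divisors with $\kleh=\nalg$, there is a gap in the possible growth rates.

\begin{prop}\label{gap-prop}
If $l=\kleh(D)=\nalg(D)<\kappa_\nu(D)$, then $V(m)\gtrsim m^{l+1/(n-l)}$.
\end{prop}

\begin{proof}
Put $d=n-l$. By \ref{dich-ssec} we have $l\geq 1$ and $d\geq 2$, and $V(m)/m^l$ is unbounded. By section~\ref{leh-sec} we may assume, after blowing up, that there is a surjective morphism $f:X\to\PP^l$ with $H:=f^\ast\OO(1)\lesssim D$. We may also assume that $A+D$ is ample. Let $F$ be a very general fibre.

Let $B$ be either $X$ or a smooth member of some $|qA|$, and let $N$ be a divisor on $X$. Suppose that a non-zero subspace $U\subset H^0(B,N|_B)$ generates a subsheaf of rank $\varrho$ in $f_\ast\OO_B(N)$. Then
\begin{equation}\label{count}
\dim U\leq\varrho\binom{\lfloor t\rfloor+l}{l},\qquad t:=\frac{N\cdot H^{l-1}\cdot A^d}{H^l\cdot A^d}.
\end{equation}
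Otherwise a non-zero element of $U$ would vanish to order greater than $t$ along the fibre over a general point $y$. Restricting to the preimage of a general line through $y$ and taking degrees with respect to $A$ shows that this is impossible.

For each integer $m\geq 1$ choose a $\Q$-divisor $L$ such that $L-D_m$ and $D_m+A-L$ are ample. The case $B=X$, $N=pL$ of \eqref{count} gives $V(m)\lesssim m^l\,\vol(D_m|_F)$. So $\vol(D_m|_F)$ is unbounded. By \ref{dich-ssec}, applied to a component of $F$, it follows that $\vol(L|_F)\gtrsim m$.

We now argue as in Siegel's lemma. The divisor $L+mA$ is ample. So for large and divisible $p$ there are $n_p:=h^0(F,p(L+mA))$ sections of $p(L+mA)$ which restrict to a basis on $F$. For an integer $s\geq m$, their combinations with coefficients in $H^0(\PP^l,\OO(ps))$ form a space of dimension $n_p\binom{ps+l}{l}$. Restrict this space to a general $B\in|pmA|$. The image generates a sheaf of rank $n_p-h^0(F,pL)$, and the kernel embeds into $H^0(X,p(L+sH))$. By \eqref{count},
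\[ h^0(X,p(L+sH))\geq n_p\binom{ps+l}{l}-\big(n_p-h^0(F,pL)\big)\binom{ps+Cpm+l}{l}, \]
with an integer $C$ independent of $m$, $s$ and $p$. Since $(L+mA)^d\cdot F\lesssim m^d$, letting $p\to\infty$ gives
\[ \binom nl^{-1}\vol(L+sH)\geq\vol(L|_F)\,s^l-C'm^{d+1}s^{l-1}. \]
Take $s=C''m^d$ with $C''$ large. Then $L+sH\lesssim D_{m^d}$, and therefore $V(m^d)\gtrsim m^{dl+1}$. The claim follows as $V$ is monotone.
\end{proof}

\begin{rem}
The exponent is optimal for $n-l=2$, as a projective bundle of the kind used by Cutkosky \cite{Cut86} shows. Let $F_1,F_2$ be the two fibres and $\Delta$ the diagonal on the square of an elliptic curve, and put $P=\Delta-F_1-F_2$. On $X=\PP(\OO\oplus\OO(P))$, with tautological class $\xi$, take $D=\xi+F_1$ and the ample class $A=\xi+2F_1+2F_2$. Since $P\cdot F_i=0$ and $P^2=-2$, decomposing sections as in \eqref{monomials} gives
\[ \vol(mD+A)=6\int_0^{m+1}\max(2m+4-u^2,0)\,du=4(2m+4)^{3/2}\qquad(m\geq 2). \]
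As $\kappa(D)\geq 1$, Thm.~\ref{main-thm} shows $\kappa(D)=\kleh(D)=\nalg(D)=1$ and $\kappa_\nu(D)=2$. Products with $(\PP^{l-1},\OO(1))$ give the other values of $l$. In particular $\kappa(D)=\nalg(D)$ does not imply $\kappa(D)=\kappa_\nu(D)$, a question raised in the introduction of \cite{ChP21}.
\end{rem}

\end{document}
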